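\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{question}{Question}
\newtheorem{problem}[question]{Problem}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}

\title[Generating mapping class groups with prescribed relations]{Generating mapping class groups with the relations of any cubulated hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every non-elementary cubulated hyperbolic group surjects onto the mapping class group of the closed surface of genus $g$ for all large $g$ in an arithmetic progression. A congruence condition on $g$ cannot be avoided in general. It follows that the fundamental group of a closed orientable 3-manifold surjects onto infinitely many mapping class groups unless it is virtually solvable. We also show that the same groups surject onto $\Aut^+(F_n)$, $\Out^+(F_n)$, and $\SL(n,\Z)$ for every sufficiently large $n$.
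\end{abstract}

\maketitle

\section{Introduction}

This paper is about the relations that can be imposed on a generating set of $\Mod(S_g)$, the mapping class group of the closed orientable surface of genus $g$. Lanier \cite{Lanier} found small generating sets whose elements satisfy $x^k=1$. Our main result says that one may impose all of the relations of any group in a very large class. A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a non-elementary cubulated hyperbolic group. There is an integer $N$ such that $\Gamma$ surjects onto $\Mod(S_g)$ for all sufficiently large $g\equiv 1 \pmod N$.
\end{theorem}

The theorem applies to cocompact Fuchsian groups, to closed hyperbolic 3-manifold groups \cite{KM,BW}, and to non-elementary finitely presented $C'(1/6)$ groups \cite{WiseSC}. It has no hypothesis on homology or splittings, so $\Gamma$ may be perfect and may fix a point whenever it acts on a tree. We show in Section 6 that no single $N$ works for all $\Gamma$. For 3-manifolds we obtain a complete answer.

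\begin{corollary}\label{cor:three}
Let $\pi$ be the fundamental group of a compact orientable 3-manifold with empty or toroidal boundary. Then $\pi$ surjects onto $\Mod(S_g)$ for infinitely many $g$ if and only if $\pi$ is not virtually solvable.
\end{corollary}

For example, every closed hyperbolic 3-manifold is the base of a surface bundle whose monodromy group is the entire mapping class group.

The method applies to the other infinite groups studied in \cite{Lanier}. Write $\Aut^+(F_n)$ and $\Out^+(F_n)$ for the preimages of $\SL(n,\Z)$ in the automorphism and outer automorphism groups of the free group $F_n$. For these groups there is no congruence condition.

\begin{theorem}\label{thm:others}
Every non-elementary cubulated hyperbolic group surjects onto $\Aut^+(F_n)$, $\Out^+(F_n)$, and $\SL(n,\Z)$ for all sufficiently large $n$. So does every group $\pi$ as in Corollary \ref{cor:three} that is not virtually solvable.
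\end{theorem}

All three statements come from the next theorem, in which $\Gamma$ need not be hyperbolic. We call $\Gamma$ \emph{virtually special} if it acts properly and cocompactly on a CAT(0) cube complex $X$, and a subgroup of finite index acts freely with special quotient in the sense of Haglund and Wise \cite{HW}.

\begin{theorem}\label{thm:general}
Let $\Gamma$ be virtually special and acylindrically hyperbolic, with no nontrivial finite normal subgroup. Let $F\subset\Gamma$ be finite. Then there are an integer $N$ and homomorphisms, each injective on $F$, from $\Gamma$ onto
\begin{enumerate}
\item $\Mod(S_g)$ and $\Sp(2g,\Z)$, for all sufficiently large $g\equiv 1\pmod N$;
\item $\Aut^+(F_n)$, $\Out^+(F_n)$, and $\SL(n,\Z)$, for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

Taking $\Gamma$ to be a triangle group gives generators of finite order.

\begin{corollary}\label{cor:torsion}
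Let $1/a+1/b+1/c<1$. For a suitable $N$ and all large $g$ and $n$ as in Theorem \ref{thm:general}, each group listed there has generators $x,y$ such that $x$, $y$, and $xy$ have orders exactly $a$, $b$, and $c$.
\end{corollary}

Lanier asked whether two elements of a fixed order $k\geq3$ generate $\Mod(S_g)$ in large genus, and he raised the same question for the other groups \cite[Section 8]{Lanier}. The case $a=b=k$ answers this for $\Aut^+(F_n)$, $\Out^+(F_n)$, and $\SL(n,\Z)$. For $\Mod(S_g)$ and $\Sp(2g,\Z)$ it answers the question along an arithmetic progression only.

\subsection*{Outline of the paper}
We begin with a finite quotient $Q$ of $\Gamma$ acting freely on a surface, and we cover the surface by small overlapping subsurfaces. We attach generators of their mapping class groups to hyperplanes of $X$, and we bend the action of $\Gamma$ along these hyperplanes. If the hyperplanes are chosen far apart, then in one particular commutator almost all of the bending cancels. From this commutator we recover the mapping class groups of the subsurfaces one after another.

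We choose $Q$ in Section 2. In Section 3 we carry out the bending for an abstract target group. We apply the result to $\Mod(S_g)$ in Section 4 and to $\Aut^+(F_n)$ in Section 5. Section 6 treats hyperbolic groups and 3-manifolds, and Section 7 contains questions.

\subsection*{Background and prior results for \boldmath{$\Mod(S_g)$}}
Wajnryb \cite{Wajnryb} proved that $\Mod(S_g)$ has two generators, so Theorem \ref{thm:main} is immediate for groups that surject onto $F_2$. Korkmaz \cite{Korkmaz} found two generators of order $4g+2$, and Yildiz \cite{Yildiz} found two of order $g$. Generating sets whose size and orders are independent of $g$ were given by Brendle and Farb \cite{BF}, Monden \cite{Monden}, and Lanier \cite{Lanier}, among others. Lanier uses three elements of any order $k\geq6$. The survey \cite{APY} describes this line of work. Lanier and Margalit \cite{LM} proved that for $g\geq3$ every nontrivial periodic element other than a hyperelliptic involution is a normal generator.

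In the opposite direction, Farb and Masur \cite{FMasur} showed that every homomorphism from an irreducible lattice of higher rank to $\Mod(S_g)$ has finite image. For the groups that we consider, the closest earlier result is about embeddings. Bridson \cite{Bridson} showed that a group that virtually embeds in a right-angled Artin group embeds in $\Mod(S_g)$ for infinitely many $g$. His construction also combines a finite symmetry group with mapping classes of subsurfaces, and its image is a reducible subgroup. Congruence conditions on $g$ for actions of finite groups were determined by Kulkarni \cite{Kulkarni}.

\subsection*{Background and prior results for other groups}
The model for our theorems is Higman's conjecture, proved by Everitt \cite{Everitt}, that a non-elementary Fuchsian group surjects onto all large alternating groups. Lucchini, Tamburini, and Wilson \cite{LTW} showed that the $(2,3,7)$ triangle group surjects onto $\SL(n,\Z)$ for $n\geq287$. Tamburini and Wilson \cite{TW} showed that $\Aut(F_n)$ is generated by elements of orders 2 and 3 for $n\geq18$. Lanier generated $\Aut^+(F_n)$, $\Out^+(F_n)$, and $\SL(n,\Z)$ by seven elements of any order $k\geq6$ when $n$ is large.

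Several of our tools are borrowed. Attaching commuting elements to crossing hyperplanes is the construction by which Haglund and Wise \cite{HW} map special groups to right-angled Artin groups. It is analogous to the bending of Johnson and Millson \cite{JM}. The iterated commutators in Lemma \ref{lem:key} are those of Ribet's lemma on products of perfect groups \cite{Ribet}. We recognize normal generators by the criterion of \cite{LM}, which rests on the lantern relation as used by Luo \cite{Luo}.

\section{Choosing a finite quotient}

Through Section 5, we let $\Gamma$, $X$, and $F$ be as in Theorem \ref{thm:general}. The construction in this section also depends on an integer $\nu$, which we specify in Section 3.

\subsection*{Preliminaries}
After subdividing and passing to the essential core \cite[Proposition 3.5]{CS}, we may assume that $\Gamma$ acts essentially and inverts no hyperplane. Since $\Gamma$ has Morse elements \cite{Sisto}, $X$ is not a product of two unbounded complexes.

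The \emph{contact graph} of $X$ is a hyperbolic graph whose vertices are the hyperplanes. Under our hypotheses $\Gamma$ acts on it with a loxodromic element \cite[Section 5]{Hagen}, and the action is cobounded and acylindrical \cite[Proposition B and Theorem D]{BHS}. Since $\Gamma$ is not virtually cyclic and has no nontrivial finite normal subgroup, \cite[Lemma 5.6]{Hull} provides loxodromic elements $\alpha$ and $f$ with two properties. No nonzero power of $\alpha$ is conjugate to a power of $f$, and $\langle f\rangle$ is the maximal virtually cyclic subgroup containing $f$. In particular $\langle f\rangle$ is malnormal.

The element $\alpha$ translates a combinatorial geodesic $A$ in $X$ \cite{Haglund}. Fix a vertex $o\in A$ and a hyperplane $W$ crossing $A$. Let $P$ be the stabilizer of $W$, and let $\cH=\Gamma W$. We give the hyperplanes in $\cH$ a $\Gamma$-invariant transverse orientation.

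A subgroup is \emph{convex-cocompact} if it acts cocompactly on a convex subcomplex. The group $P$ is convex-cocompact, as it acts cocompactly on the carrier of $W$. So is $\langle\alpha\rangle$. Indeed, since $\alpha$ is loxodromic on the contact graph, two hyperplanes that cross $A$ far apart are disjoint. Hence the convex hull of $A$ lies in a bounded neighborhood of $A$. We use the following result \cite[Theorem 1.1]{Shepherd}, which for hyperbolic groups follows from earlier work of Minasyan \cite{Minasyan}.

\begin{theorem*}[Shepherd]
In a virtually special group, any product of finitely many convex-cocompact subgroups is closed in the profinite topology.
\end{theorem*}

Call a subset of $\Gamma$ \emph{thin} if it is a finite union of sets $\gamma_0H_1\gamma_1\cdots H_m\gamma_m$, where each $H_i$ has finite index in $P$ or in $\langle\alpha\rangle$. Thinness is preserved by finite unions, products, inverses, and intersection with a coset of a finite-index normal subgroup. By Shepherd's theorem, if $\Theta$ is thin and $\gamma\notin\Theta$, then $\gamma\notin\Theta K$ for some finite-index normal subgroup $K$.

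\subsection*{Elements outside thin sets}
We write $O(1)$ for a vector whose supremum norm is bounded independently of the integer $n$.

\begin{lemma}\label{lem:cocycle}
There is a map $c\colon\Gamma\to\ell^\infty(\Gamma/\langle f\rangle)$ such that $c(xy)=c(x)+x\,c(y)$, such that $c$ is bounded on every thin set, and such that $c(f^n)=n\mathbf 1_{\langle f\rangle}+O(1)$.
\end{lemma}

\begin{proof}
For $x\in\Gamma$ choose $p(x)\in\Z$ so that $f^{p(x)}W$ is a point of $\langle f\rangle W$ nearest to $xW$ in the contact graph. We may arrange that $p(fx)=p(x)+1$. Set
\[
c(x)(\gamma\langle f\rangle)=p(\gamma^{-1}x)-p(\gamma^{-1}).
\]
This is well defined and satisfies the cocycle identity. Projection to a quasigeodesic is coarsely Lipschitz, so $\|c(x)\|_\infty$ is bounded in terms of the distance from $W$ to $xW$. In particular $c$ is bounded on $P$.

By acylindricity, translates of the axes of two loxodromic elements can fellow travel beyond a fixed length only if the corresponding conjugates have a common nonzero power; see the proof of \cite[Theorem 6.8]{DGO}. Thus all translates of $\langle\alpha\rangle W$, and all other translates of $\langle f\rangle W$, have uniformly bounded projection to $\langle f\rangle W$. This bounds $c$ on $\langle\alpha\rangle$ and gives the formula for $c(f^n)$. The cocycle identity now bounds $c$ on every thin set.
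\end{proof}

Define
\[
S=\{\gamma:\gamma W\text{ crosses }A\},\qquad C=\{\gamma:\gamma W\text{ crosses }W\},\qquad \Theta_0=S^{-1}S\cup C.
\]
The set $S$ is a finite union of double cosets $\langle\alpha\rangle\gamma P$, and $C$ is a finite union of double cosets $P\gamma P$. So all three sets are thin. Note that $\Theta_0$ is symmetric, is invariant under $P$ on both sides, and contains $S\supset P$.

\begin{lemma}\label{lem:kappa}
There is an element $\kappa\notin\Theta_0$ such that the set $T=S\cup S\kappa^{-1}$ satisfies $T\cap\kappa T\subset\{1\}$.
\end{lemma}

\begin{proof}
Fix $u\notin\langle f\rangle$, and let $\kappa=f^nuf^{2n}$ with $n$ large. Then
\[
c(\kappa)=n\mathbf 1_{\langle f\rangle}+2n\mathbf 1_{f^nu\langle f\rangle}+O(1),
\]
so $\kappa\notin\Theta_0$. An element $\gamma\in T\cap\kappa T$ gives one of four equations with $s,s'\in S$.

If $s=\kappa s'$ or $s\kappa^{-1}=\kappa s'\kappa^{-1}$, then $c(\kappa)=O(1)$, which is false. If $\gamma=s\kappa^{-1}=\kappa s'$, then $c(\gamma)=c(\kappa)+O(1)$ and $c(\gamma)+\gamma c(\kappa)=O(1)$. This is impossible because the large entries of $c(\kappa)$ are positive. Finally, if $\gamma=s=\kappa s'\kappa^{-1}$, then $\gamma c(\kappa)=c(\kappa)+O(1)$. So $\gamma$ fixes both cosets $\langle f\rangle$ and $f^nu\langle f\rangle$, and $\gamma=1$ by malnormality.
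\end{proof}

Let $Y\subset X$ be the union of $A$, $\kappa A$, and one edge path from $o$ to $\gamma o$ for each $\gamma\in F\cup\{\kappa\}$. Put
\[
S_Y=\{\gamma:\gamma W\text{ crosses }Y\},\qquad\Theta_1=\Theta_0\cup S_Y^{-1}S_Y.
\]
These sets are thin. By Lemma \ref{lem:cocycle} there are powers $f_0,\dots,f_\nu$ of $f$ with $f_i^{-1}f_j\notin\Theta_1\Theta_1$ for $i\neq j$.

\subsection*{Two subgroups of finite index}
Choose a torsion-free normal subgroup $K_0$ of finite index in $\Gamma$ that is disjoint from the thin sets $F\setminus\{1\}$, $C$, and $S\setminus\langle\alpha\rangle P$, and such that
\[
\kappa\notin\Theta_0K_0,\qquad f_i^{-1}f_j\notin\Theta_1\Theta_1K_0\quad(i\neq j).
\]
Then no two hyperplanes in one $K_0$-orbit in $\cH$ cross. Also, a hyperplane of $K_0W$ that crosses $A$ has the form $\alpha^iW$, so all such hyperplanes cross $A$ in the same direction.

A \emph{class} is a $K_0$-orbit in $\cH$. The classes of $\gamma W$ and $\gamma'W$ are \emph{independent} if $\gamma^{-1}\gamma'\notin\Theta_0K_0$, and \emph{distant} if $\gamma^{-1}\gamma'\notin\Theta_1K_0$. Both relations are symmetric and $\Gamma$-invariant, and distant classes are independent. We record three facts.

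\begin{itemize}
\item[(C1)] The classes of $W$ and $\kappa W$ are independent.
\item[(C2)] Two classes that both contain a hyperplane crossing $Y$ are not distant.
\item[(C3)] Given at most $\nu$ classes, some class is distant from all of them.
\end{itemize}
The first two hold by definition. For (C3), note that any class is distant from all but at most one of the classes of $f_0W,\dots,f_\nu W$.

By Lemma \ref{lem:kappa}, the thin set $(T\setminus K_0)^{-1}\kappa T$ does not contain $1$. Choose a finite-index normal subgroup $K_1$ of $\Gamma$ that is disjoint from this set and is contained in $K_0^3[K_0,K_0]$. Let $K$ be the kernel of the action of $K_0$ on $K_1\backslash\cH$. Then $K$ is normal in $\Gamma$, and we set
\[
Q=\Gamma/K,\qquad B=K_0/K,\qquad\Lambda=K\backslash\cH=K_1\backslash\cH.
\]
A bar denotes an image in $Q$ or in $\Lambda$. We call the elements of $\Lambda$ \emph{walls} and view them as hyperplanes of $K\backslash X$. Each wall belongs to a class. The group $Q$ acts transitively on $\Lambda$, and $B$ acts faithfully and preserves each class. Since $K\subset K_1P$ and $SP=S$, we have $TK=TK_1$. Therefore
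\begin{equation}\label{eq:B}
\overline T\cap\bar\kappa\overline T\subset B.
\end{equation}

Now consider $m$ pairwise independent classes. They are distinct, and no two of their hyperplanes cross, so there is a tree dual to these hyperplanes. The quotient of this tree by $K_0$ is a rose with $m$ petals. To see this, let $\gamma W$ represent one of the classes. The line $\gamma A$ crosses no other class in the list, and it always crosses this class in the same direction. So the corresponding edge of the quotient is a loop.

The quotient $\cG$ of the tree by $K$ is a finite connected directed graph whose edges are the walls in our $m$ classes. We call it their \emph{dual graph}. The group $B$ is transitive on its vertices and on the edges of each class. Every vertex has incoming and outgoing edges of every class.

\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item For any subgroup $E\leq B$, the graph $E\backslash\cG$ stays connected if at most one edge of each class is deleted.
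\item Let $\cG'$ be a component of the subgraph of $\cG$ formed by $m'\geq1$ of the classes. Then $\cG'$ stays connected if fewer than $2m'$ edges are deleted.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each class contains a directed cycle, because every vertex has an outgoing edge of that class. By transitivity, every edge lies on a directed cycle within its class. So in $E\backslash\cG$ the head of any edge is joined to its tail by a directed path in the same class. A shortest such path does not use the edge.

(2) The homomorphism $K_0\to(\Z/3)^m$ given by the rose kills $K_1$, and $\cG$ is also the quotient of the tree by $K_1$. So the vertices of $\cG$ have coordinates in $(\Z/3)^m$, and crossing an edge of the $i$th class adds the $i$th basis vector. Hence the simple graph underlying $\cG'$ has valence at least $2m'$. It is connected and vertex-transitive, so by Mader's theorem its edge connectivity equals its valence \cite[Lemma 3.3.3]{GR}.
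\end{proof}

\subsection*{A commutator}
Choose $m\geq1$ with $\alpha^m\in K$. We define two loops in $K\backslash X$ based at the image of $o$. The loop $\lambda_1$ follows $A$ from $o$ to $\alpha^mo$. The loop $\lambda_2$ follows the chosen path to $\kappa o$, then follows $\kappa A$ to $\kappa\alpha^mo$, and then returns along the image of the chosen path. Let $\lambda=\lambda_1\lambda_2\lambda_1^{-1}\lambda_2^{-1}$.

For $q\in Q$, define $\omega_q\in F_2=\langle\xi_1,\xi_2\rangle$ by reading $\xi_1^{\pm1}$ whenever $\lambda$ crosses $q\overline W$ and $\xi_2^{\pm1}$ whenever it crosses $q\bar\kappa\overline W$. The sign records the direction of the crossing.

\begin{lemma}\label{lem:omega}
We have $\omega_q=1$ for $q\notin B$, and $\omega_1\neq1$.
\end{lemma}

\begin{proof}
The image of $A$ crosses one of the two walls only if $q\in\overline T$. The image of $\kappa A$ does so only if $q\in\bar\kappa\overline T$. If either condition fails, then $\lambda_1$ or $\lambda_2$ reads the trivial element. So the first claim follows from \eqref{eq:B}.

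Let $q=1$. By (C1), $A$ does not cross the class of $\kappa W$, and $\kappa A$ does not cross the class of $W$. So $\lambda_1$ reads $\xi_1^e$ for some $e\neq0$, and $\lambda_2$ reads a conjugate of $\xi_2^e$. These elements do not commute in $F_2$.
\end{proof}

\section{Building a surjection}

A \emph{$Q$-complex} is a finite connected 2-dimensional simplicial complex $Z$ with an action of $Q$, such that every edge lies in a triangle and $d(v,qv)\geq3$ for every vertex $v$ and every $q\neq1$. A \emph{normal generator} of a group is an element whose normal closure is the whole group.

A \emph{patchwork of size $r$} over $Z$ is a group $M$, together with a homomorphism $Q\to M$ and a subgroup $M_\sigma$ for each triangle $\sigma$, with the following properties.
\begin{itemize}
\item[(P1)] We have $qM_\sigma q^{-1}=M_{q\sigma}$, and $M_\sigma$ commutes with $M_\tau$ when $\sigma$ and $\tau$ are disjoint.
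\item[(P2)] Each $M_\sigma$ is perfect and is generated by $r$ of its normal generators.
\item[(P3)] If $\sigma$ meets $\tau$, then $M_\sigma$ contains a normal generator of $M_\tau$.
\item[(P4)] The subgroups $M_\sigma$ generate $M$.
\end{itemize}
The patchwork \emph{realizes} a word $\omega\in F_2$ if there are a triangle $\sigma_*$ and elements $h_1,h_2\in M_{\sigma_*}$ such that $h_1$, $h_2$, and $\omega(h_1,h_2)$ are normal generators of $M_{\sigma_*}$.

\begin{theorem}\label{thm:patch}
Given $\Delta$ and $r$, there are a finite quotient $Q$ of $\Gamma$ and a nontrivial word $\omega\in F_2$ with the following property. Let $M$ be a patchwork of size $r$ that realizes $\omega$, over a $Q$-complex of valence at most $\Delta$. Then there is a surjection $\rho\colon\Gamma\to M$ that sends every nontrivial element of $F$ to a normal generator of $M$.
\end{theorem}

The proof occupies this section. We take $Q$ from Section 2 with $\nu=9\Delta^4(r+3)$, and we take $\omega=\omega_1$.

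\subsection*{Tiles}
Attach $r+3$ symbols, called \emph{tiles}, to each triangle, so that $Q$ permutes the tiles freely. Give each tile $t$ on $\sigma$ a \emph{label} $h_t\in M_\sigma$, with $h_{qt}=qh_tq^{-1}$. One tile on each triangle is \emph{blank} and has label $1$. The other labels are normal generators of $M_\sigma$, and together they generate $M_\sigma$. We arrange that two tiles $t_1,t_2$ on $\sigma_*$ have labels $h_1,h_2$.

Let $\cN(\sigma)$ be the set of tiles on the triangles that meet $\sigma$, including $\sigma$ itself. Two distinct tiles are \emph{neighbors} if they lie in a common $\cN(\sigma)$. A triangle meets at most $3\Delta^2$ triangles, so a tile has at most $\nu$ neighbors. Since $d(v,qv)\geq3$, tiles on distinct translates of one triangle are never neighbors.

We assign a class to each tile, equivariantly. Give $t_1$ and $t_2$ the classes of $W$ and $\kappa W$. Then treat the remaining $Q$-orbits one at a time, using (C3) to choose a class that is distant from the classes of all neighbors already treated. Thus
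\begin{equation}\label{eq:distant}
\text{neighbors have distant classes, except possibly the pairs }\{qt_1,qt_2\}.
\end{equation}
By (C1), the classes of the tiles in $\cN(\sigma)$ are pairwise independent. Let $\cG_\sigma$ be their dual graph. Call a tile of $\cN(\sigma)$, or its class, \emph{foreign} to $\sigma$ if the tile is not on $\sigma$. Let $\cG^0_\sigma$ be the subgraph of $\cG_\sigma$ obtained by deleting the foreign classes.

Next we assign to each tile $t$ a wall $w(t)$ in its class, again equivariantly. Choose one triangle $\sigma$ in each orbit, including $\sigma_*$. For the tiles on $\sigma$, choose walls in the component of $\cG^0_\sigma$ that contains the image of $o$. We take $w(t_1)=\overline W$ and $w(t_2)=\bar\kappa\overline W$. This is allowed, because by (C2) and \eqref{eq:distant} the connected set $Y$ crosses no class foreign to $\sigma_*$.

After translating, we obtain for every triangle $\sigma$ a vertex $y_\sigma\in X$ whose component in $\cG^0_\sigma$ contains the walls of all tiles on $\sigma$. We take $y_{\sigma_*}=o$.

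\subsection*{The homomorphism}
For a hyperplane $U\in\cH$ put
\[
\ell(U)=\prod_{w(t)=\overline U}h_t,
\]
and put $\ell(U)=1$ for all other hyperplanes. Distinct tiles on meeting triangles have independent classes, so their walls are distinct and do not cross. By (P1), the factors of $\ell(U)$ commute, and $\ell(U)$ commutes with $\ell(U')$ whenever $U$ crosses $U'$.

The \emph{label} of an edge path is the ordered product of the elements $\ell(U)^{\pm1}$ over the hyperplanes that it crosses. Since $X$ is simply connected, this depends only on the endpoints $y,y'$, and we denote it by $\ell(y,y')$. We have $\ell(\gamma y,\gamma y')=\bar\gamma\,\ell(y,y')\bar\gamma^{-1}$. It follows that
\[
\rho_y(\gamma)=\ell(y,\gamma y)\,\bar\gamma
\]
is a homomorphism $\Gamma\to M$ for every vertex $y$. Let $G_y$ be its image. Then
\begin{equation}\label{eq:move}
G_{y'}=\ell(y',y)\,G_y\,\ell(y',y)^{-1},\qquad G_{\gamma y}=\bar\gamma\,G_y\,\bar\gamma^{-1}.
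\end{equation}
Also, $G_y$ contains the label of every loop in $K\backslash X$ based at the image of $y$. We will show that $\rho=\rho_o$ is onto.

\subsection*{Isolating a patch}
Fix a triangle $\sigma$. The triangles $b\sigma$ with $b\in B$ are disjoint, so the formula
\[
[z]=\prod_{b\in B}bz_bb^{-1},\qquad z=(z_b)_{b\in B},
\]
defines a homomorphism $(M_\sigma)^B\to M$. For a subgroup $E\leq B$ and $h\in M_\sigma$, write $h_E=\prod_{e\in E}ehe^{-1}$, and let $M_{\sigma,E}=\{h_E:h\in M_\sigma\}$. Let $D_\sigma$ be the subgroup of $B$ that fixes the wall of every nonblank tile on $\sigma$.

\begin{lemma}\label{lem:key}
Let $E\leq B$ and $D=D_\sigma$. Suppose that $G_{y_\sigma}$ contains an element $[z]$ such that $z_1$ is a normal generator of $M_\sigma$, such that $z_b=z_1$ for $b\in D\cap E$, and such that $z_b=1$ for $b\in D\setminus E$. Then $M_{\sigma,D\cap E}\subset G_y$ for every vertex $y$.
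\end{lemma}

\begin{proof}
We first treat $y=y_\sigma$. Consider a loop in $K\backslash X$, based at the image of $y$, that crosses no foreign class. Define $\varphi\in(M_\sigma)^B$ as follows. The coordinate $\varphi_b$ is obtained by reading $h_t^{\pm1}$ whenever the loop crosses $bw(t)$ for a tile $t$ on $\sigma$. These elements $\varphi$ form a subgroup $\Phi$.

A tile that contributes to the label of the loop either lies on some $b\sigma$ or lies on a triangle disjoint from every $b\sigma$. So conjugation by the label sends $[z']$ to $[\varphi z'\varphi^{-1}]$ for all $z'$. Hence $\Phi$ normalizes the subgroup
\[
L=\{z'\in(M_\sigma)^B:[z']\in G_y\}.
\]

Every closed path in $\cG^0_\sigma$ based at the image of $y$ comes from such a loop. Let $b\in B$, and consider the walls $w(t)$ and $bw(t)$ for the nonblank tiles $t$ on $\sigma$. There are at most $2(r+2)$ of them, while $\cG^0_\sigma$ uses $r+3$ classes. By Lemma \ref{lem:graph}(2), deleting them does not disconnect the component of $y$. So for each nonblank $t$ there is a loop that crosses $w(t)$ once and crosses none of the other walls in this list. It has $\varphi_1=h_t^{\pm1}$. Therefore $\varphi\mapsto\varphi_1$ maps $\Phi$ onto $M_\sigma$.

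If $b\notin D$, then we can choose $t$ with $bw(t)\neq w(t)$, and the loop has $\varphi_b=1$. Since $h_t$ is a normal generator, the normal subgroup $\Phi_b=\{\varphi:\varphi_b=1\}$ also maps onto $M_\sigma$. As $M_\sigma$ is perfect, so does an iterated commutator of all the subgroups $\Phi_b$ with $b\notin D$. This commutator lies in every $\Phi_b$. On the other hand, $\varphi_b=\varphi_1$ for all $b\in D$ and all $\varphi\in\Phi$. Thus for each $h\in M_\sigma$, the group $\Phi$ contains the element that equals $h$ on $D$ and $1$ elsewhere.

Put $E'=D\cap E$. Taking commutators of these elements with $z\in L$, and then conjugating by them, we find that $G_y$ contains $h_{E'}$ for every $h$ in the normal closure of the commutators $[z_1,h']$ with $h'\in M_\sigma$. Since $z_1$ normally generates the perfect group $M_\sigma$, this normal closure is $M_\sigma$. So $M_{\sigma,E'}\subset G_{y_\sigma}$.

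Now call a vertex $y$ \emph{good} if $M_{\sigma,E'}\subset G_y$. By \eqref{eq:move}, the set of good vertices is invariant under the preimage of $E'$ in $K_0$. It is also closed under crossing a hyperplane $U$ whenever $\ell(U)$ normalizes $M_{\sigma,E'}$.

Labels of tiles outside $E'\cN(\sigma)$ centralize $M_{\sigma,E'}$. If $t$ is a nonblank tile on $\sigma$, then the tiles $et$ with $e\in E'$ all have the same wall, and the product of their labels is $(h_t)_{E'}\in M_{\sigma,E'}$. So $\ell(U)$ normalizes $M_{\sigma,E'}$ unless $\overline U\in E'w(t)$ for a foreign tile $t$.

Thus the good vertices determine a nonempty set of vertices of $E'\backslash\cG_\sigma$, and this set is closed under crossing every edge except for one in each foreign class. By Lemma \ref{lem:graph}(1), every vertex is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:patch}]
We compute the label of the loop $\lambda$. A tile contributes only if its wall crosses the image of $Y$. By (C2) and \eqref{eq:distant}, two distinct contributing tiles lie on disjoint triangles unless they are $qt_1$ and $qt_2$ for some $q$. So the label of any other contributing tile commutes with all factors. It cancels, because $\lambda$ is a commutator. By Lemma \ref{lem:omega}, the label of $\lambda$ is therefore
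\[
\prod_{b\in B}b\,\omega_b(h_1,h_2)\,b^{-1}.
\]
We have $\omega_b=\omega_1$ for $b\in D_{\sigma_*}$, and $\omega_1(h_1,h_2)$ is a normal generator. Lemma \ref{lem:key}, with $E=B$, shows that every $G_y$ contains $M_{\sigma_*,D_{\sigma_*}}$.

Suppose that every $G_y$ contains $M_{\sigma,E}$, and that $\tau$ meets $\sigma$. By (P3), $G_{y_\tau}$ contains $h_E$ for some normal generator $h$ of $M_\tau$. By Lemma \ref{lem:key}, every $G_y$ then contains $M_{\tau,E\cap D_\tau}$.

Apply this repeatedly along a sequence of triangles that starts at $\sigma_*$ and visits every triangle, with consecutive triangles meeting. At the end the subgroup $E$ fixes the wall of every nonblank tile. These walls make up all of $\Lambda$, and $B$ acts faithfully on $\Lambda$, so $E=1$. Visiting every triangle a second time shows that $G_o$ contains every $M_\sigma$. By (P4), $\rho$ is onto.

Finally let $\gamma\in F\setminus\{1\}$, so that $\bar\gamma\neq1$. The set $Y$ contains a path from $o$ to $\gamma o$ and crosses no class foreign to $\sigma_*$. So $\ell(o,\gamma o)$ normalizes $M_{\sigma_*}$, and $\rho(\gamma)$ conjugates $M_{\bar\gamma^{-1}\sigma_*}$ onto $M_{\sigma_*}$. These two subgroups commute and are perfect. Hence they are trivial in the quotient of $M$ by the normal closure of $\rho(\gamma)$. By (P3) and (P4), this quotient is trivial.
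\end{proof}

Replacing $F$ by $F^{-1}F$, we see that the composition of $\rho$ with any surjection from $M$ to a nontrivial group can be made injective on $F$. So to prove Theorem \ref{thm:general} it remains to construct patchworks.

\section{Generating $\Mod(S_g)$ by patches}

We need a $Q$-complex whose valence does not depend on $Q$. Its triangles must also account for all of its cycles, since otherwise the patches would miss part of the homology of our surface.

\begin{lemma}\label{lem:complex}
For each $d$ there is a number $\Delta$ such that every finite group $Q$ with $d$ generators has a $Q$-complex $Z$ of valence at most $\Delta$ whose 1-skeleton can be built from one vertex by moves of two kinds:
\begin{enumerate}
\item add an edge that has exactly one new endpoint;
\item add the third side of a triangle whose other two sides are present.
\end{enumerate}
\end{lemma}

\begin{proof}
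Let $\mathcal C$ be the Cayley graph of $Q$, and let $\mathcal C_0$ be a maximal tree. For each edge $e\notin\mathcal C_0$, choose a loop $\mu_e$ based at $1$ that crosses $e$ once and otherwise stays in $\mathcal C_0$. Choose pairwise disjoint intervals $I_e$ with integer endpoints inside a large interval $I=[0,m]$, so that $I_e$ has the same length as $\mu_e$.

In the square complex $\mathcal C\times I$, let $\hat\mu_e$ be the following loop. It starts at the bottom of $\{1\}\times I_e$, follows $\mu_e$ while rising one level after each edge, and returns down $\{1\}\times I_e$. Attach a disk along every $Q$-translate of every $\hat\mu_e$. The group $Q$ acts freely on the resulting complex.

The attaching loops pass through each vertex at most three times in total. Triangulate all 2-cells equivariantly in a zigzag pattern, with at most two diagonals at each corner, and take two barycentric subdivisions. This gives a simplicial complex whose valence is bounded in terms of $d$. Now cut every triangle into $j^2$ congruent triangles. The valence stays bounded independently of $j$. For large $j$ we obtain a $Q$-complex $Z$.

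Consider the cell structure before subdivision. Start with the maximal tree made of $\mathcal C_0\times\{0\}$ and all vertical edges. The squares over $\mathcal C_0$ add the remaining edges over $\mathcal C_0$, one at a time. For each $e\notin\mathcal C_0$, the disk attached along $\hat\mu_e$ adds one edge over $e$, and then the squares over $e$ add the others. So the 2-cells can be ordered so that each has at most one new boundary edge, and this edge occurs only once in its boundary.

A triangulated disk collapses onto the complement of any open edge path in its boundary that is a proper arc. After one open triangle is removed, it collapses onto its boundary. Reversing these collapses in each 2-cell in turn builds the 1-skeleton of $Z$ by moves (1) and (2).
\end{proof}

Let $Z$ be such a complex. For each vertex $v$ take an oriented surface $\Sigma_v$ of genus at least 3, with one boundary component for each edge at $v$. Join these surfaces by an annulus for each edge. We do this equivariantly and obtain a closed oriented surface $\Sigma$ with a free orientation-preserving action of $Q$. Each connected subgraph $J$ determines a subsurface $\Sigma_J$. Let $M_J$ be the image of $\Mod(\Sigma_J)$ in $M=\Mod(\Sigma)$. For a triangle $\sigma$, define $\Sigma_\sigma$ and $M_\sigma$ using its three sides.

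We use the standard generators for a surface of genus $p\geq3$ with $b\geq1$ boundary components \cite[Corollary 4.16]{Primer}. These are the Dehn twists about a chain $c_1,\dots,c_{2p}$ and about $b$ further nonseparating curves. We also use that the mapping class group of such a surface is perfect.

\begin{lemma}\label{lem:union}
If $J$, $J'$, and $J\cap J'$ are connected and nonempty, then $M_J$ and $M_{J'}$ generate $M_{J\cup J'}$.
\end{lemma}

\begin{proof}
Suppose first that $R^+$ is obtained by attaching a band to a connected surface $R$ of genus at least 3. Let $c$ be a simple closed curve that runs once over the band and meets $R$ in a nonseparating arc. We claim that $\Mod(R)$ and $T_c$ generate $\Mod(R^+)$.

The cocore of the band is a nonseparating arc in $R^+$. By the change of coordinates principle, we may place the standard curves of $R^+$ so that only one of them meets the cocore, and does so once. If the cocore has both ends on one boundary component, this is the last curve of the chain. Otherwise it is a curve running between two boundary components. The curve meets $R$ in a nonseparating arc, so an element of $\Mod(R)$ carries it to $c$. This proves the claim.

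Now $\Sigma_{J\cup J'}$ is obtained from $\Sigma_J$ by attaching bands and then disks, all contained in $\Sigma_{J'}$. At each stage the intersection with $\Sigma_{J'}$ is connected and has positive genus. So for each band we can choose $c$ inside $\Sigma_{J'}$. Attaching a disk induces a surjection of mapping class groups, and the lemma follows.
\end{proof}

The next lemma is a form of the criterion of Lanier and Margalit \cite{LM}.

\begin{lemma}\label{lem:normal}
Let $R$ have genus at least 3. If $h\in\Mod(R)$ takes a curve $a$ to a disjoint curve $a'$ and $a\cup a'$ is nonseparating, then $h$ is a normal generator.
\end{lemma}

\begin{proof}
The normal closure of $h$ contains $T_{a'}T_a^{-1}$, and hence the corresponding element for every such pair of curves. The lantern relation writes a nonseparating Dehn twist as a product of three of these elements, as in \cite[Section 3]{Lanier}. Nonseparating twists are conjugate and generate $\Mod(R)$.
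\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
Let $\Gamma$ have $d$ generators. Take $\Delta$ from Lemma \ref{lem:complex}, put $r=3\Delta+2$, and take $Q$ and $\omega$ from Theorem \ref{thm:patch}. Form $Z$ and $\Sigma$ as above. We check that the groups $M_\sigma$ form a patchwork.

Property (P1) is clear. Property (P3) holds because a nonseparating twist in $\Sigma_v$ normally generates $M_\tau$ for every triangle $\tau$ containing $v$. Property (P4) follows by applying Lemma \ref{lem:union} to each move in Lemma \ref{lem:complex}.

For (P2), note that $\Sigma_\sigma$ has at most $3\Delta$ boundary components. The element $\delta=T_{c_1}\cdots T_{c_{2p}}$ takes $c_i$ to $c_{i+1}$ for $i<2p$. So $M_\sigma$ is generated by $\delta$ and at most $3\Delta+1$ nonseparating twists. Since $\delta^2(c_1)=c_3$, Lemma \ref{lem:normal} shows that $\delta$ is a normal generator.

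Choose an action of $F_2$ on a finite set $\Omega$ in which $\xi_1$, $\xi_2$, and $\omega$ all act nontrivially. Fix a triangle $\sigma_*$ and a vertex $v\in\sigma_*$. If the genus of $\Sigma_v$ is at least $|\Omega|$, then $\Sigma_v$ contains disjoint curves indexed by $\Omega$ with connected complement. Choose $h_1,h_2\in M_{\sigma_*}$ that permute these curves as $\xi_1$ and $\xi_2$ do. By Lemma \ref{lem:normal}, they realize $\omega$.

Theorem \ref{thm:patch} now gives a surjection $\Gamma\to\Mod(\Sigma)$. The genus of $\Sigma$ is $1+|Q|(g_0-1)$, where $g_0$ is the genus of $Q\backslash\Sigma$. By increasing the genus of $\Sigma_v$ and its translates, we can give $g_0$ any sufficiently large value. So we may take $N=|Q|$. The statement for $\Sp(2g,\Z)$ follows because $\Mod(S_g)$ surjects onto it.
\end{proof}

\section{Results for free groups and for $\SL(n,\Z)$}

A finite group can act on a graph freely on the edges while fixing any number of vertices. This freedom has no counterpart for surfaces, and it is what removes the congruence condition.

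\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
Take $\Delta$ from Lemma \ref{lem:complex}, put $r=5$, and take $Q$ and $\omega$ from Theorem \ref{thm:patch}. Let $Z$ be given by Lemma \ref{lem:complex}. Fix $j$ with $0\leq j<2|Q|$.

We form a graph $\Pi$ with vertices $p_0,\dots,p_j$. Each vertex $v$ of $Z$ contributes $m_v\geq j+7$ loops at $p_0$, and one edge from $p_0$ to each $p_i$ with $i\geq1$. We choose $m_v$ constant on orbits, so that $Q$ acts on $\Pi$, fixing the vertices and permuting the oriented edges freely. Let $m$ be the number of orbits of edges, and assume that $m$ is even. Then $Q$ acts by even permutations of the edges, and so with determinant 1 on $H_1(\Pi)$. The rank of $\pi_1(\Pi)$ is $n=m|Q|-j$.

For a nonempty set $J$ of vertices of $Z$, let $\Pi_J$ be the subgraph formed by their edges, and let $F_J=\pi_1(\Pi_J,p_0)$. Consider the fundamental groupoid of $\Pi_J$ with objects $p_0,\dots,p_j$. Let $M_J$ be the group of its automorphisms that fix the objects and induce an element of $\Aut^+(F_J)$. Extension by the identity on the other edges gives $M_J\leq M_{J'}$ for $J\subset J'$. Let $M$ be the group associated with the set of all vertices. It surjects onto $\Aut^+(F_n)$. Disjoint sets give commuting subgroups, so the groups $M_\sigma$ satisfy (P1).

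Fix $v\in J$, with loops $x_1,x_2,\dots$ and other edges $e_1,\dots,e_j$. The edges $e_i$ form a maximal tree, which determines a basis of $F_J$ containing the $x_i$. We have
\[
M_J\cong(F_J)^j\rtimes\Aut^+(F_J).
\]
Here $\Aut^+(F_J)$ fixes each $e_i$, while $(u_1,\dots,u_j)$ fixes $F_J$ and sends $e_i$ to $u_ie_i$. By Gersten \cite{Gersten}, $\Aut^+(F_J)$ is generated by the left and right transvections of basis elements. Each of these is a commutator of two transvections of the same kind.

Any nontrivial even permutation of the basis normally generates $M_J$. Indeed, its normal closure contains the alternating group of the basis. Modulo this group all transvections of one kind are equal, so they are trivial. The commutator of a suitable transvection with $(1,\dots,x_1,\dots,1)$ is $(1,\dots,x_2,\dots,1)^{\pm1}$, and the conjugates of these elements generate $(F_J)^j$. It follows that $M_J$ is perfect. It also follows that (P3) holds, using a 3-cycle of loops at a common vertex.

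For (P2), take two generators of the alternating group, one left and one right transvection involving $x_1$ and $x_2$, and the element $(x_1,\dots,x_j)\in(F_J)^j$. The first four generate $\Aut^+(F_J)$. The commutator of the fifth with the transvection $x_i\mapsto x_ix_{j+1}$ is the element with $x_{j+1}^{\pm1}$ in position $i$ and $1$ elsewhere. So the five elements generate $M_J$.

The last three commute with the alternating group on five unused loops. Multiply each of them by a 3-cycle of those loops. We still have a generating set. Each new element has a commutator that is a nontrivial even permutation, so it is a normal generator.

For (P4), suppose that $J$ and $J'$ share a vertex $v$, and use the maximal tree belonging to $v$. A transvection involving one basis element from each of $F_J$ and $F_{J'}$ is a commutator of two transvections involving $x_1$. So the group generated by $M_J$ and $M_{J'}$ contains $\Aut^+(F_{J\cup J'})$. It also contains $(1,\dots,x_1,\dots,1)$ in each position. Hence it equals $M_{J\cup J'}$. Since $Z$ is connected, (P4) follows.

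Finally, $F_2$ has an action on a finite set by even permutations in which $\xi_1$, $\xi_2$, and $\omega$ act nontrivially. So permutations of loops realize $\omega$ once $m_v$ is large on one orbit of vertices. Theorem \ref{thm:patch} therefore applies for each $j$ and all large even $m$. Every large integer $n$ has the form $m|Q|-j$ with $m$ even and $0\leq j<2|Q|$. To finish, compose with the surjections $M\to\Aut^+(F_n)\to\Out^+(F_n)\to\SL(n,\Z)$.
\end{proof}

\section{Results for hyperbolic groups and 3-manifolds}

Among hyperbolic groups, being cubulated is a commensurability invariant \cite{BW,WiseBook}. By Agol's theorem \cite{Agol}, every cubulated hyperbolic group is virtually special, and in particular virtually torsion-free.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:torsion}]
The quotient of $\Gamma$ by its maximal finite normal subgroup is commensurable with $\Gamma$. So it is a non-elementary cubulated hyperbolic group, and it has no nontrivial finite normal subgroup. Theorem \ref{thm:general} applies to it. This proves Theorem \ref{thm:main}, and also the first statement of Theorem \ref{thm:others}.

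For Corollary \ref{cor:torsion}, apply Theorem \ref{thm:general} to $\langle x,y\mid x^a,y^b,(xy)^c\rangle$, with $F=\langle x\rangle\cup\langle y\rangle\cup\langle xy\rangle$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three} and Theorem \ref{thm:others}]
Mapping class groups of positive genus contain nonabelian free groups, so they are not quotients of virtually solvable groups. Suppose that $\pi$ is not virtually solvable. It suffices to find a non-elementary cubulated hyperbolic quotient of $\pi$. We use geometrization, for which see \cite{AFW}.

If the manifold contains an essential sphere or torus, then $\pi$ splits nontrivially over $1$ or $\Z^2$. The Bass--Serre tree is not a line, since $\pi$ is not virtually solvable. The edge group is separable, by residual finiteness or by \cite{LN}. So there is a finite quotient of $\pi$ that preserves the indices of the edge group in the vertex groups, where we count any index above 3 as 3. Then $\pi$ surjects onto the corresponding amalgam or HNN extension of finite groups. This group is virtually free and non-elementary.

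Otherwise the manifold is Seifert fibered or hyperbolic. In the first case its base orbifold is hyperbolic, and $\pi$ surjects onto the fundamental group of this orbifold. In the second case, Dehn filling shows that $\pi$ surjects onto the fundamental group of a closed hyperbolic 3-manifold, which is cubulated \cite{KM,BW}.
\end{proof}

We now explain why Theorem \ref{thm:main} needs a congruence condition. Let $p$ be an odd prime, and let $\Gamma$ be the free product of two copies of the alternating group of degree $2p$. A nontrivial homomorphism $\Gamma\to\Mod(S_g)$ with $g\geq2$ embeds one of the two simple factors. By Nielsen realization, $(\Z/p)^2$ then acts faithfully on $S_g$. Point stabilizers are cyclic, so the Riemann--Hurwitz formula gives $g\equiv1\pmod p$. Thus $N$ must be divisible by $p$ for this group.

\section{Further questions}

The obstruction just described comes from torsion, and we know of no other. Our proof needs a deep finite quotient of $\Gamma$ to act on the surface, even when $\Gamma$ is torsion-free.

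\begin{question}
Does every closed hyperbolic 3-manifold group surject onto $\Mod(S_g)$ for all sufficiently large $g$?
\end{question}

For a finite group, Kulkarni \cite{Kulkarni} showed that the genera in which it acts form a single arithmetic progression, up to finitely many exceptions.

\begin{problem}
For $\Gamma$ as in Theorem \ref{thm:main}, determine the set of $g$ such that $\Gamma$ surjects onto $\Mod(S_g)$, up to finitely many exceptions.
\end{problem}

Our construction relies on hyperplanes throughout. It says nothing about the following case, which lies between our theorem and the rigidity results in higher rank.

\begin{question}
Does every cocompact lattice in $\mathrm{SU}(n,1)$ with $n\geq2$ surject onto $\Mod(S_g)$ for some $g\geq3$?
\end{question}

\end{document}
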